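\documentclass[oneside,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Cent}{Cent}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Centrality of the congruence kernel]{A short proof of the centrality of the
congruence kernel for isotropic groups over rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a simply connected, absolutely almost simple group scheme over a connected
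noetherian commutative ring $R$. Suppose that $G$ is isotropic over $R$ and has isotropic
rank at least $2$ over each local ring of $R$. A.~Stavrova proved that the congruence
kernel of the elementary subgroup $E(R)$ is central if the structure constants of $G$ are
invertible in $R$. We give a short proof of this theorem, which uses neither Steinberg
groups nor a description of the levels of normal subgroups. It also shows that the
invertibility assumption is unnecessary.
\end{abstract}

\maketitle

\section{Introduction}

An $S$-arithmetic group has two natural completions, one defined by all subgroups of finite
index and the other by the congruence subgroups. The congruence subgroup problem asks for
the kernel of the map from the first completion onto the second. Bass, Milnor and
Serre~\cite{BMS} solved it for $\SL_n$ ($n\ge3$) and $\Sp_{2n}$ ($n\ge 2$),
Matsumoto~\cite{Ma} treated all split simply connected groups of rank at least $2$, and
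Raghunathan~\cite{Ragh} passed to groups of isotropic rank at least $2$. A basic step in
these works is to show that the kernel is central.

Centrality persists over much more general rings. It was proved by Kassabov and
Nikolov~\cite{KN} for $\SL_n(\mathbb Z[x_1,\dots,x_k])$, $n\ge 3$, by A.~Rapinchuk and
I.~Rapinchuk~\cite{RR} for elementary Chevalley groups of rank at least $2$ over noetherian
rings, and by Stavrova~\cite{St} for isotropic groups over noetherian rings. The last two
papers require $2$, and sometimes $3$, to be invertible for certain root systems.

Let $R$ be a connected commutative ring, and let $G$ be a semisimple group scheme over $R$
whose absolute root system $\Phi$, that is, the root system of its geometric fibres, is
irreducible. Such a group has \emph{isotropic rank $\ge n$} if it contains a split torus
$\Gm^n$. A subgroup $\Gm\le G$ determines two opposite proper parabolic subgroups. We write
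$U^\pm$ for their unipotent radicals and put
\[
E(B)=\langle U^+(B),U^-(B)\rangle\le G(B)
\]
for every commutative $R$-algebra $B$. Petrov and Stavrova~\cite{PS} showed that this
\emph{elementary subgroup} is independent of the choices if $G$ locally has isotropic rank
$\ge2$.

For an ideal $I$ of $R$, let $G(R,I)$ and $U^\pm(R,I)$ be the kernels of reduction modulo
$I$. For $\Gamma\le G(R)$, let $\widehat\Gamma$ be the profinite completion of $\Gamma$,
and let $\overline\Gamma=\varprojlim\Gamma/(\Gamma\cap G(R,I))$, where $I$ runs over the
ideals of finite index. We prove the following.

\begin{thm}\label{thm:main}
Let $R$ be a connected noetherian commutative ring, and let $G$ be a simply connected
semisimple group scheme over $R$ with irreducible absolute root system. Suppose that $G$
has isotropic rank $\ge1$, and that $G_{R_\fm}$ has isotropic rank $\ge2$ for each maximal
ideal $\fm$. Then $\overline{E(R)}=\overline{G(R)}$, and the natural map
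$p\colon\widehat{E(R)}\to\overline{G(R)}$ has central kernel.
\end{thm}

This is \cite[Theorem 1.1]{St} without its hypothesis that $2\in R^\times$ for
$\Phi=B_n,C_n,F_4,G_2$ and $3\in R^\times$ for $\Phi=G_2$. For split groups it is the main
theorem of~\cite{RR} without the restriction on types $C_n$ and $G_2$.

The proofs in \cite{RR,St} take place inside $\widehat{E(R)}$. They construct commuting
subgroups indexed by maximal ideals, recognize them as quotients of Steinberg groups, and
conclude by bounded generation and compactness. For isotropic groups this requires two long
preparations: the centrality of $K_2$ over local rings \cite[Theorem 1.3]{St}, and the
computation of the level of an arbitrary normal subgroup \cite[Theorem 1.4]{St}. We neither
use nor reprove these two theorems. Our argument treats one finite quotient of $E(R)$ at a
time, and has two ingredients.

The first is the inclusion $[G(R,I),E(R)]\le N$ for any normal subgroup $N$ of $E(R)$ that
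contains $U^\pm(R,I)$. This is one half of the standard commutator formula. It follows in a
few lines from the normality of the elementary subgroup, by the well-known device of
doubling a ring along an ideal (see \cite{Stein}, and \cite{Vas} for the formula in
Chevalley groups). It replaces everything that concerns Steinberg groups.

The second ingredient replaces the level computation.

\begin{thm}\label{thm:level}
Let $R$ and $G$ be as in Theorem~\ref{thm:main}. Every normal subgroup of finite index in
$E(R)$ contains $U^+(R,I)$ and $U^-(R,I)$ for some ideal $I$ of finite index.
\end{thm}

It suffices to show that the largest admissible ideal $I$ lies in no prime of infinite
index. So we localize only at primes with infinite residue field, and there is nothing to
patch. At such a prime a subgroup of finite index is Zariski dense in the root subgroups,
and it can therefore imitate a Weyl element and a torus element. This is why no structure
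constants appear.

The closest later work that we know is that of Stavrova and Stepanov
\cite[Theorem 1.1]{SS}. They prove the commutator formula and classify the normal subgroups
when $G$ has isotropic rank $\ge2$ over $R$ itself and the structure constants are
invertible. In that case centrality follows formally from their theorem, but their
classification depends on \cite[Theorem 1.4]{St}. Several of our tools are familiar.
Clearing denominators comes from the localization method of Quillen, Suslin and Bak
(see~\cite{Bak}). Commutators with Zariski dense subgroups are a standard way to produce
unipotent congruence subgroups in the arithmetic theory (see \cite{Ragh,Ven}). The first
assertion of Lemma~\ref{lem:roots} is a variant of \cite[Lemma 1]{Vor}.

The results we quote are the theorem of \cite{PS} that makes $E(R)$ well defined, the basic
structure theory of reductive group schemes recalled in \S\ref{sec:prel}, and the theorems
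of Lang and Steinberg on groups over finite fields.

\section{Preliminaries}\label{sec:prel}

From now on $R$ and $G$ are as in Theorem~\ref{thm:main}. Simple connectedness is used only
in Lemma~\ref{lem:finite}. We write $g\cdot v$ for the adjoint action, and $W(V)$ for the
vector group scheme of a finitely generated projective module $V$.

\subsection{Cocharacters and elementary subgroups}

For a cocharacter $\nu$ of a reductive group scheme, let $U_\nu$ be the subgroup of all $g$
with $\lim_{t\to0}\nu(t)g\nu(t)^{-1}=1$. Then $U_\nu$ and $U_{-\nu}$ are the unipotent
radicals of opposite parabolic subgroups, whose common Levi subgroup is the centralizer of
$\nu$ \cite[4.1.7, 5.2.2]{Con}. We fix an embedding $\lambda\colon\Gm\to G$ and take
$U^\pm=U_{\pm\lambda}$.

There are finitely generated projective $R$-modules $\fu^\pm$ and isomorphisms of schemes
$U^\pm\cong W(\fu^\pm)$ that send $1$ to $0$ \cite[XXVI, 2.1, 2.5]{SGA3}. They identify
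$U^\pm(R,I)$ with $I\fu^\pm$. In particular, $E(B)\to E(B')$ is surjective whenever
$B\to B'$ is. Moreover,
\begin{equation}\label{eq:sum}
U^\pm(R,I+J)=U^\pm(R,I)\,U^\pm(R,J),
\end{equation}
because $U^\pm(R,I+J)$ and $U^\pm(R,J)$ have the same image in $U^\pm(R/I)$.

\begin{thm}[{\cite[Theorem 1]{PS}}]\label{thm:PS}
Let $B$ be a commutative $R$-algebra. Take any two opposite parabolic subgroups of $G_B$
that are proper in every fibre. Then the $B$-points of their unipotent radicals generate
$E(B)$. In particular, $E(B)$ is normal in $G(B)$.
\end{thm}

The hypothesis of \cite{PS} is that $G_B$ has isotropic rank $\ge2$ at each maximal ideal
of $B$. It holds because every local ring of $B$ is an algebra over some $R_\fm$.

\subsection{Relative roots and root subschemes over a local ring}\label{ssec:rel}

Let $A$ be a local $R$-algebra, $S$ a maximal split torus of $G_A$, and
$\Lie(G_A)=\fg_0\oplus\bigoplus_{\delta\in\Psi}\fg_\delta$ the weight decomposition. We
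recall the following from \cite[XXVI, 6.16 and \S7]{SGA3}. Maximal split tori are
conjugate, so $S$ has rank $\ge2$. The set $\Psi$ is a root system in
$X^*(S)\otimes\mathbb R$, possibly non-reduced. Each reflection $s_\beta$, $\beta\in\Psi$,
is induced by an element of $G(A)$ normalizing $S$.

The system $\Psi$ is irreducible. Indeed, for compatible orderings the restriction of the
highest root of $\Phi$ dominates all roots of $\Psi$, so it involves every simple root of
$\Psi$. We regard cocharacters of $S$ as linear forms on $X^*(S)\otimes\mathbb R$.

For each $\delta\in\Psi$ there is an $S$-equivariant closed embedding of schemes
$X_\delta\colon W(\fg_\delta)\to G_A$ with $X_\delta(0)=1$, whose differential at $0$ is
the inclusion of $\fg_\delta$. If $\Sigma\subseteq X^*(S)\setminus\{0\}$ is closed under
addition, then the map
\begin{equation}\label{eq:prod}
(v_\delta)_{\delta\in\Sigma\cap\Psi}\longmapsto\prod_\delta X_\delta(v_\delta),
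\end{equation}
with the factors in a fixed order, is an isomorphism of schemes onto a closed subgroup
$U_\Sigma$ normalized by $S$. See \cite[Theorem 2, Lemma 6]{PS} and
\cite[Lemma 3.9]{St16}. We use this in two cases. If $\Sigma$ is the open ray through a
root $\beta$, we write $U_{(\beta)}$. If $\nu$ is a cocharacter of $S$ and $m\ge1$, we
write $U_{\nu\ge m}$ and $U_{\nu>m}$ for the groups given by these inequalities. Here
$U_{\nu\ge1}=U_\nu$.

The next two lemmas are standard.

\begin{lem}\label{lem:q}
Put $U=U_{\nu\ge m}$ and $V=\bigoplus_{\nu(\delta)=m}\fg_\delta$. The map
\[
q\colon U\to W(V),\qquad
\prod_\delta X_\delta(v_\delta)\longmapsto\sum_{\nu(\delta)=m}v_\delta,
\]
is a surjective homomorphism with kernel $U_{\nu>m}$. If $g\in G(A)$ centralizes $\nu$,
then $g$ normalizes $U$ and $q(gug^{-1})=g\cdot q(u)$.
\end{lem}

\begin{proof}
Let $\Gm$ act on $U_\nu$ by conjugation through $\nu$. The coordinates $v_\delta$ are
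homogeneous of degree $\nu(\delta)>0$. Hence $U$ is cut out in $U_\nu$ by all homogeneous
functions of degrees $1,\dots,m-1$, and so $g$ normalizes $U$. A homogeneous function of
degree $m$ on $U$, or on $U\times U$, is linear in the coordinates of degree $m$ and does
not involve the others. It is therefore determined by its differential at the identity.
This gives $q(uu')=q(u)+q(u')$ and $q(gug^{-1})=g\cdot q(u)$. The image and the kernel are
clear from~\eqref{eq:prod}.
\end{proof}

\begin{lem}\label{lem:weyl}
For $\beta\in\Psi$, the set $\Omega_\beta=U_{(\beta)}(A)\,U_{(-\beta)}(A)\,U_{(\beta)}(A)$
contains an element $w$ that normalizes $S$ and induces $s_\beta$.
\end{lem}

\begin{proof}
Let $n\in G(A)$ normalize $S$ and induce $s_\beta$. Then $n$ lies in the centralizer
$G_\beta$ of the largest subtorus of $\ker\beta$. The group $G_\beta$ is reductive, and
$U_{(\pm\beta)}$ are the unipotent radicals of two opposite parabolic subgroups of it with
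Levi subgroup $\Cent_G(S)$. The Gauss decomposition over a local ring
\cite[XXVI, 5.1, 5.2]{SGA3} gives $G_\beta(A)=\Omega_\beta\cdot\Cent_G(S)(A)$. Take for $w$
the first factor of $n$.
\end{proof}

\section{Subgroups of finite index and unipotent radicals}

\subsection{A lemma on root systems}

\begin{lem}\label{lem:roots}
Let $\Psi$ be an irreducible root system of rank $\ge2$, possibly non-reduced. Let
$\lambda$ be a non-zero linear form on its span, and let $\alpha\in\Psi$. There is a root
$\beta$ with $\lambda(\beta)\ne0$ that makes an angle of $45^\circ$ or $60^\circ$ with
$\alpha$. Put $\alpha'=s_\beta(\alpha)$ and $\nu=\alpha^\vee+(\alpha')^\vee$. Then
\[
\nu(\beta)=0,\qquad \nu(\alpha)=\nu(\alpha')>0,
\]
and every root $\delta$ with $\nu(\delta)>\nu(\alpha)$ is longer than $\alpha$.
\end{lem}

\begin{proof}
In type $G_2$, the two roots at $60^\circ$ to $\alpha$ span the plane, so one of them will
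do. In the other types, every root that is neither orthogonal nor proportional to $\alpha$
makes, up to sign, an angle of $45^\circ$ or $60^\circ$ with $\alpha$. Let $Z$ be the span
of these roots. By irreducibility there is such a root $\beta_0$, and
$\beta_0-s_\alpha(\beta_0)\in Z$ shows that $\alpha\in Z$. Thus each root lies in $Z$ or is
orthogonal to $\alpha$, and in both cases its reflection preserves $Z$. The Weyl group acts
irreducibly, so $Z$ is the whole space. This proves that $\beta$ exists.

The form $\nu$ is $s_\beta$-invariant, so $\nu(\beta)=0$ and $\nu(\alpha)=\nu(\alpha')$.
The angle between $\alpha$ and $\alpha'$ is $90^\circ$ or $60^\circ$, so $\nu(\alpha)\ge2$.
Let $\delta\ne\alpha,\alpha'$ be a root with $|\delta|\le|\alpha|$. By the Cauchy--Schwarz
inequality, the integers $\alpha^\vee(\delta)$ and $(\alpha')^\vee(\delta)$ are less
than~$2$. Hence $\nu(\delta)\le2\le\nu(\alpha)$.
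\end{proof}

\subsection{Localization at a prime of infinite index}\label{ssec:loc}

Fix a prime $\fp$ such that $R/\fp$ is infinite. Let $A=R_\fp$, let $k$ be its residue
field, and let $F\colon R\to A$ be the localization map.

We say that a property holds for \emph{small} $x\in A^d$ if there is
$s\in R\setminus\fp$ such that it holds for all $x\in F(sR)^d$. Let $f\colon A^d\to A^e$ be
a polynomial map with $f(0)=0$, and let $r\in R\setminus\fp$ be a common denominator of its
coefficients. Then $f\bigl(F(rsR)^d\bigr)\subseteq F(sR)^e$. So if a property holds for
small $y$, then it holds at $f(x)$ for small $x$; we use this without comment. In
particular, the notion does not depend on coordinates. It makes sense in any free
$A$-module of finite rank, and in $Y(A)$ for any group scheme $Y$ isomorphic to an affine
space over $A$, with the identity as origin.

\begin{lem}\label{lem:dense}
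Let $Y$ be such a group scheme. Let $\Gamma'\le Y(A)$ contain all small elements, and let
$\Gamma\le\Gamma'$ have finite index. Let $f$ be a polynomial map from $Y(A)$ to a free
$A$-module $V$ of finite rank, and let $M\subseteq V$ be a submodule. If
$f(\Gamma)\subseteq M$, then $f(Y(A))\subseteq M$.
\end{lem}

\begin{proof}
For $s\notin\fp$ the image of $sR$ in $k$ is infinite. So the image of $\Gamma'$ in
$Y(k)=k^d$ is Zariski dense. Finitely many translates of $\Gamma$ cover $\Gamma'$, and
$Y_k$ is irreducible, so the image of $\Gamma$ is dense as well. Write
$f=\sum_{j=1}^n\mu_jf_j$ with distinct monomials $\mu_j$ and vectors $f_j\in V$. By density
there are $y_1,\dots,y_n\in\Gamma$ such that the matrix $(\mu_j(y_i))$ is invertible over
$k$, and hence over $A$. Each $f_j$ is then an $A$-linear combination of the vectors
$f(y_i)\in M$.
\end{proof}

The following lemma is the core of the proof.

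\begin{lem}\label{lem:key}
Let $K\le G(A)$, and let $H$ be a normal subgroup of finite index in $K$. If $K$ contains
all small elements of $U^+(A)$ and $U^-(A)$, then so does $H$.
\end{lem}

\begin{proof}
Choose a maximal split torus $S$ of $G_A$ that contains the image of $\lambda$, and use the
notation of \S\ref{ssec:rel}. Call $\delta\in\Psi$ \emph{good} if $X_\delta(v)\in H$ for
small $v\in\fg_\delta$. If all roots in $\Sigma$ are good, then by \eqref{eq:prod} $H$
contains all small elements of $U_\Sigma(A)$. So it suffices to show that every root
$\alpha$ is good. By descending induction, we may assume that all roots longer than
$\alpha$ are good.

Take $\beta$, $\alpha'$ and $\nu$ from Lemma~\ref{lem:roots}. Replace $\nu$ by a positive
multiple that is a cocharacter of $S$. Put $m=\nu(\alpha)$, and let $U$, $V$ and $q$ be as
in Lemma~\ref{lem:q}. Then $\fg_\alpha,\fg_{\alpha'}\subseteq V$. By the induction
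hypothesis,
\begin{equation}\label{eq:kernel}
H\text{ contains all small elements of }(\ker q)(A)=U_{\nu>m}(A).
\end{equation}
Let $M$ be the set of $v\in V$ for which there is a polynomial map $c\colon A\to U(A)$ with
\[
c(0)=1,\qquad q(c(t))=tv\ \text{ for all }t,\qquad c(t)\in H\ \text{ for small }t.
\]
Such maps can be multiplied, and $t$ can be replaced by $at$ for $a\in A$. Hence $M$ is an
$A$-submodule of $V$.

\emph{Step 1: commutators.} Since $\alpha-\alpha'$ is a non-zero multiple of $\beta$ and
$\lambda(\beta)\neq0$, we can write $\{\alpha,\alpha'\}=\{\gamma,\gamma'\}$ with
$\lambda(\gamma)\ne0$. Fix $v\in\fg_\gamma$. The element $X_\gamma(tv)$ lies in $U^+(A)$ or
$U^-(A)$, so it lies in $K$ for small $t$. Let $g\in H$ centralize $\nu$. As $H$ is normal
in $K$, the commutator
\[
c(t)=g\,X_\gamma(tv)\,g^{-1}X_\gamma(tv)^{-1}
\]
lies in $H$ for small $t$. By Lemma~\ref{lem:q}, $c(t)\in U(A)$ and
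$q(c(t))=t(g\cdot v-v)$. Thus $g\cdot v-v\in M$.

\emph{Step 2: $\fg_\alpha\subseteq M$.} The groups $U_{(\pm\beta)}$ centralize $\nu$,
because $\nu(\beta)=0$. Each of them lies in $U^+_A$ or $U^-_A$, because
$\lambda(\beta)\ne0$. So Lemma~\ref{lem:dense} applies to
\begin{gather*}
Y=U_{(\beta)}\times U_{(-\beta)}\times U_{(\beta)},\qquad
\Gamma'=Y(A)\cap K^3,\qquad \Gamma=Y(A)\cap H^3,\\
f(u_1,u_2,u_3)=u_1u_2u_3\cdot v-v,
\end{gather*}
where $f(\Gamma)\subseteq M$ by Step~1. We obtain $g\cdot v-v\in M$ for \emph{all}
$g\in\Omega_\beta$.

Take $w\in\Omega_\beta$ from Lemma~\ref{lem:weyl}, so that
$w\cdot\fg_\gamma=\fg_{\gamma'}$. Since $\gamma\ne\gamma'$ and $k$ is infinite, there is
$z\in S(A)$ such that $a=\gamma'(z)/\gamma(z)$ satisfies $a-1\in A^\times$. Both $w$ and
$zwz^{-1}$ lie in $\Omega_\beta$, so $M$ contains
\[
w\cdot v-v\qquad\text{and}\qquad zwz^{-1}\cdot v-v=a\,(w\cdot v)-v.
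\]
Subtracting, we get $w\cdot v\in M$, and then $v\in M$. As $v\in\fg_\gamma$ was arbitrary,
$M$ contains both $\fg_\gamma$ and $\fg_{\gamma'}$. One of these is $\fg_\alpha$.

\emph{Step 3: $\alpha$ is good.} Let $v_1,\dots,v_d$ be a basis of $\fg_\alpha$, and let
$c_1,\dots,c_d$ be maps as in the definition of $M$ for these vectors. The polynomial map
\[
(t_1,\dots,t_d)\longmapsto
X_\alpha(t_1v_1+\dots+t_dv_d)\,\bigl(c_1(t_1)\cdots c_d(t_d)\bigr)^{-1}
\]
takes values in $\ker q$ and sends $0$ to $1$. By \eqref{eq:kernel}, its value lies in $H$
for small $(t_1,\dots,t_d)$. The same is true of each $c_i(t_i)$, and hence of
$X_\alpha(t_1v_1+\dots+t_dv_d)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:level}}

Let $N$ be a normal subgroup of finite index in $E(R)$. By \eqref{eq:sum} and the
noetherian property, there is a largest ideal $I$ such that $N$ contains both groups
$U^\pm(R,I)$. Let $\fp$ be a prime of infinite index. We show that $I\not\subseteq\fp$,
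using the notation of \S\ref{ssec:loc}.

The ideal $\ker F$ is finitely generated, so it is annihilated by some $s_0\notin\fp$. If
$s_0r\in\ker F$, then $r\in\ker F$, and so $s_0r=0$. Thus $F$ is injective on $s_0R$. Since
$G$ is affine, $F$ is also injective on $G(R,s_0R)$. Put
\[
K=F\bigl(E(R)\cap G(R,s_0R)\bigr),\qquad H=F\bigl(N\cap G(R,s_0R)\bigr).
\]
Then $H$ is a normal subgroup of finite index in $K$.

Choose a basis of $\fu^\pm\otimes_RA$. Its $R$-span and $F(\fu^\pm)$ are finitely generated
$R$-submodules that span $\fu^\pm\otimes_RA$ over $A$. So each is carried into the other by
an element of $R\setminus\fp$. Consequently, a subset of $U^\pm(A)$ contains all small
elements if and only if it contains $F(U^\pm(R,sR))$ for some $s\notin\fp$.

Now $K$ contains $F(U^\pm(R,s_0R))$. By Lemma~\ref{lem:key}, $H$ contains
$F(U^\pm(R,ss_0R))$ for some $s\notin\fp$. By injectivity, $U^\pm(R,ss_0R)\le N$. Hence
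$ss_0\in I\setminus\fp$.

We have shown that all primes of the noetherian ring $R/I$ have finite index. So $R/I$ is
artinian with finite residue fields, and therefore finite. \qed

\section{Proof of the main theorem}

\subsection{Finite rings and the commutator formula}

The first lemma is known (cf.\ \cite[Lemma 5.2]{St}). We include a direct proof.

\begin{lem}\label{lem:finite}
If $B$ is a commutative $R$-algebra with finitely many elements, then $G(B)=E(B)$.
\end{lem}

\begin{proof}
Both sides commute with finite products of rings, so we may assume that $B$ is local, with
residue field $k$. By Lang's theorem $G_k$ has a Borel subgroup. It lifts to $B$, because
the scheme of Borel subgroups is smooth. By Theorem~\ref{thm:PS}, we may use this lift and
an opposite Borel subgroup to define $E$ on the quotients of $B$.

Since $G$ is simply connected, $G(k)$ is generated by its unipotent elements
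\cite[Theorem 12.4]{Steinberg}. The $k$-points of the unipotent radical of a Borel subgroup
form a Sylow subgroup for the characteristic of $k$, and $E(k)$ is normal. Hence
$G(k)=E(k)$.

If $B\ne k$, choose a minimal non-zero ideal $J\cong k$ of $B$. By induction on $|B|$, the
group $E(B)$ maps onto $G(B/J)$. It remains to show that $E(B)$ contains the kernel of
$G(B)\to G(B/J)$. This kernel is the additive group of
$\fg=\Lie(G_k)=\fn^-\oplus\ft\oplus\fn^+$, where the decomposition is given by the two
Borel subgroups. The subgroup $\fh=E(B)\cap\fg$ contains $\fn^\pm$ and is stable under the
adjoint action of $E(k)$.

Let $\nu$ be the sum of the positive coroots. It is defined over $k$ and has value $2$ on
each simple root. Let $\fg(i)$ be its weight spaces, and let
$q\colon U_\nu(k)\to\fg(2)$ be the surjection of Lemma~\ref{lem:q} with $m=2$. For
$y\in\fg(-2)$, the $\ft$-component of $u\cdot y$ is a homogeneous function of degree $2$ of
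$u\in U_\nu$. As in the proof of Lemma~\ref{lem:q}, it is determined by its differential,
so it equals $[q(u),y]$. Hence $\fh$ contains $[\fg(2),\fg(-2)]$. This space is all of
$\ft$: since $G$ is simply connected, the differentials of the simple coroots span $\ft$
over $\bar k$. Thus $\fh=\fg$.
\end{proof}

\begin{lem}\label{lem:comm}
If a normal subgroup $N$ of $E(R)$ contains $U^+(R,I)$ and $U^-(R,I)$, then
$[G(R,I),E(R)]\le N$.
\end{lem}

\begin{proof}
Let $D=\{(a,b)\in R\times R: a\equiv b\bmod I\}$, an $R$-algebra via the diagonal. Then
$G(D)$ consists of the pairs of elements of $G(R)$ that are congruent modulo $I$, and
similarly for $U^\pm(D)$. Every $(x,y)\in U^\pm(D)$ satisfies $xN=yN$. Hence so does every
$(x,y)\in E(D)$.

Let $g\in G(R,I)$ and $e\in E(R)$. Then $(g,1)\in G(D)$ and $(e,e)\in E(D)$. By
Theorem~\ref{thm:PS}, $(geg^{-1},e)\in E(D)$. Therefore $geg^{-1}N=eN$.
\end{proof}

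\subsection{Proof of Theorem~\ref{thm:main}}

For every ideal $I$ of finite index, $E(R)$ maps onto $E(R/I)$, which equals $G(R/I)$ by
Lemma~\ref{lem:finite}. Hence $\overline{E(R)}=\varprojlim G(R/I)=\overline{G(R)}$.

Let $c\in\ker p$, and let $N$ be a normal subgroup of finite index in $E(R)$. Take $I$ from
Theorem~\ref{thm:level}. The subgroup $N\cap G(R,I)$ is normal of finite index in $E(R)$,
so we can represent $c$ modulo this subgroup by some $g\in E(R)$. Since $p(c)=1$, we have
$g\in G(R,I)$. By Lemma~\ref{lem:comm}, the image of $g$ in $E(R)/N$ is central. Thus $c$
has central image in every finite quotient of $E(R)$, and so it is central in
$\widehat{E(R)}$. \qed

\begin{thebibliography}{SGA3}

\bibitem[Bak]{Bak} A.~Bak, \emph{Nonabelian $K$-theory: the nilpotent class of $K_1$ and
general stability}, $K$-Theory \textbf{4} (1991), 363--397.

\bibitem[BMS]{BMS} H.~Bass, J.~Milnor, J.-P.~Serre, \emph{Solution of the congruence
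subgroup problem for $\SL_n$ $(n\ge3)$ and $\Sp_{2n}$ $(n\ge2)$}, Publ. Math. IH\'ES
\textbf{33} (1967), 59--137.

\bibitem[Con]{Con} B.~Conrad, \emph{Reductive group schemes}, in: Autour des sch\'emas en
groupes I, Panor. Synth\`eses 42/43, Soc. Math. France, 2014, 93--444.

\bibitem[KN]{KN} M.~Kassabov, N.~Nikolov, \emph{Universal lattices and property tau},
Invent. Math. \textbf{165} (2006), 209--224.

\bibitem[Ma]{Ma} H.~Matsumoto, \emph{Sur les sous-groupes arithm\'etiques des groupes
semi-simples d\'eploy\'es}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{2} (1969), 1--62.

\bibitem[PS]{PS} V.~Petrov, A.~Stavrova, \emph{Elementary subgroups of isotropic reductive
groups}, St. Petersburg Math. J. \textbf{20} (2009), 625--644.

\bibitem[Ra]{Ragh} M.~S.~Raghunathan, \emph{On the congruence subgroup problem}, Publ.
Math. IH\'ES \textbf{46} (1976), 107--161.

\bibitem[RR]{RR} A.~S.~Rapinchuk, I.~A.~Rapinchuk, \emph{Centrality of the congruence
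kernel for elementary subgroups of Chevalley groups of rank $>1$ over noetherian rings},
Proc. Amer. Math. Soc. \textbf{139} (2011), 3099--3113.

\bibitem[SGA3]{SGA3} M.~Demazure, A.~Grothendieck, \emph{Sch\'emas en groupes}, Lecture
Notes in Math. 151--153, Springer, 1970.

\bibitem[St1]{St} A.~Stavrova, \emph{On the congruence kernel of isotropic groups over
rings}, arXiv:1305.0057.

\bibitem[St2]{St16} A.~Stavrova, \emph{Non-stable $K_1$-functors of multiloop groups},
Canad. J. Math. \textbf{68} (2016), 150--178.

\bibitem[SS]{SS} A.~Stavrova, A.~Stepanov, \emph{Normal structure of isotropic reductive
groups over rings}, arXiv:1801.08748.

\bibitem[Ste]{Stein} M.~R.~Stein, \emph{Relativizing functors on rings and algebraic
$K$-theory}, J. Algebra \textbf{19} (1971), 140--152.

\bibitem[Stb]{Steinberg} R.~Steinberg, \emph{Endomorphisms of linear algebraic groups},
Mem. Amer. Math. Soc. \textbf{80} (1968).

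\bibitem[Va]{Vas} L.~N.~Vaserstein, \emph{On normal subgroups of Chevalley groups over
commutative rings}, T\^ohoku Math. J. \textbf{38} (1986), 219--230.

\bibitem[Ve]{Ven} T.~N.~Venkataramana, \emph{On systems of generators of arithmetic
subgroups of higher rank groups}, Pacific J. Math. \textbf{166} (1994), 193--212.

\bibitem[Vo]{Vor} E.~Voronetsky, \emph{Locally isotropic elementary groups},
arXiv:2310.01592.

\end{thebibliography}

\end{document}
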